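\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Nest}{\mathrm{Nest}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\block}{\mathsf{block}}
\newcommand{\sector}{\mathsf{sector}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Completing $\Nest(P)$: Balanced Parallelograms in Convex Bodies\\ and the Largest Parallelogram in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin associated a structure $\Nest(P)$ with every convex $n$-gon $P$ without parallel edges and proved six properties of it. We complete this structure and extend it to every planar convex body. The monotone map that Jin obtains on a part of the boundary turns out to be one half of a symmetric correspondence of the whole boundary with itself: every boundary point is an end of the diagonal of a \emph{balanced} inscribed parallelogram, and any two such diagonals intersect.

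We then derive optimal algorithms. The block and the sector of $\Nest(P)$ containing a given vertex can be found in $O(\log n)$ worst-case time, improving amortized $O(\log^2 n)$. For blocks this is optimal even in the amortized sense. Nevertheless, the maximum area parallelogram in a convex $n$-gon, and all the locally maximal ones, can be found in deterministic $O(n)$ time. The previous bound was $O(n\log^2 n)$.
\end{abstract}

\section{Introduction}\label{sect:intro}

Fast algorithms for extremal figures in a convex polygon usually rest on a structure that turns monotonically around the boundary. Antipodal pairs play this role for the largest quadrilateral \cite{Rote}, and anchored triangles for the largest triangle \cite{Kallus}. For parallelograms, Jin \cite{Nest} introduced $\Nest(P)$, an arrangement of $\Theta(n^2)$ segments attached to a convex $n$-gon $P$ without parallel edges. The main theorem of \cite{Nest} lists six properties of it. Their core is that a certain map $f$, from triples of boundary points to the plane, can be inverted on the part of $\partial P$ that it covers, and that the middle point of the triple depends monotonically on its image.

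In general the image of $f$ leaves gaps on $\partial P$. We show that, after a slight enlargement of the domain of $f$, every point in a gap is itself the middle point of a triple that $f$ maps to $\partial P$. The correspondence and its inverse then fit together into one closed monotone curve. This holds for all planar convex bodies (Theorem~\ref{thm:main}). The completed structure always has a solution to offer, so we can apply it to sub-polygons of $P$. This gives optimal location queries (Theorem~\ref{thm:loc}).

\paragraph{Application.}
The locally maximal area parallelograms in $P$ were computed in $O(n^2)$ time in \cite{Quad}. A reduction to $O(n)$ location queries, giving $O(n\log^2n)$ time, is announced in \cite{Nest}; we know of no better bound. We show that answering these queries for all vertices needs $\Omega(n\log n)$ time, and that the parallelograms can still be found in $O(n)$ time (Theorem~\ref{thm:linear}). By a reduction in \cite{Quad} and the linear algorithms for the largest triangle \cite{CM,Kallus}, the four-point Heilbronn problem in a convex polygon is then also solved in linear time.

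\subsection{Supporting lines and midlines}

Let $K$ be a compact convex set in the plane with nonempty interior. We orient $\partial K$ counterclockwise (\cite{Nest} uses the mirror convention) and write $t(\theta)=(\cos\theta,\sin\theta)$.
\begin{description}
\item[Faces and heights.] Take the supporting line of direction $t(\theta)$ that has $K$ on its left. Let $F_\theta$ be its intersection with $K$, let $d_\theta$ be the signed distance from it (nonnegative on $K$), and let $w_\theta=\max_K d_\theta$.
\item[Midlines.] The \emph{midline} of direction $\theta$ is the line $d_\theta=w_\theta/2$. It crosses $\partial K$ twice. Let $m(\theta)$ be the first crossing after $F_\theta$; the other one is $m(\theta+\pi)$.
\item[Exceptional points.] An \emph{edge} is a face that is not a point. The midpoint of an edge is \emph{exceptional} if the ends of that edge lie on two distinct parallel supporting lines.
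\end{description}

\subsection{The $Z$-points, the set $\T(K)$ and the map $f$}

\begin{description}
\item[$Z$-points.] For $0<\beta-\alpha<\pi$, let $Z(\alpha,\beta)$ be the unique point of $K$ that maximizes $d_\alpha d_\beta$, as in \cite{Quad}. We add the limiting case $Z(\alpha,\alpha+\pi)=m(\alpha+\pi)$.
\item[Triples.] Let $\T(K)$ be the set of triples $(X_1,X_2,X_3)$ with $X_1+X_3\ne 2X_2$ such that
\[X_3\in F_\alpha,\qquad X_1\in F_\beta,\qquad X_2=Z(\alpha,\beta)\qquad\text{for some }0<\beta-\alpha\le\pi .\]
Put $f(X_1,X_2,X_3)=X_1+X_3-X_2$. The images of the triples with $\beta=\alpha+\pi$, taken in the order of $\alpha$, trace the \emph{inner boundary} $\sigma K$.
\item[The structure of \cite{Nest}.] Let $P$ be a polygon without parallel edges. A \emph{unit} is a vertex or an open edge. Let $\theta^-(u)$ and $\theta^+(u)$ be the directions of $\partial P$ just before and just after a point of the unit $u$. Then $u$ is \emph{chasing} $u'$ if both $\theta^-(u')-\theta^-(u)$ and $\theta^+(u')-\theta^+(u)$ lie in $(0,\pi)$ modulo $2\pi$. The set $\T^P$ consists, for all such pairs, of the triples with $X_3\in u$, $X_1\in u'$, and $X_2$ on the arc from $Z(\theta^-(u),\theta^-(u'))$ to $Z(\theta^+(u),\theta^+(u'))$. The image under $f$ of the triples of one pair is $\block(u,u')$. The image of the triples with $X_2\in w$ is $\sector(w)$. The boundaries of these regions form $\Nest(P)$. We will see that $\T^P\subseteq\T(P)$.
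\end{description}

\subsection{Balanced parallelograms and partners}

Parallelograms are nondegenerate, and their corners $X_0X_1X_2X_3$ are listed counterclockwise. One is \emph{inscribed} if its corners lie on $\partial K$. An inscribed parallelogram is \emph{balanced along $X_0X_2$} if $(X_1,X_2,X_3)\in\T(K)$ or $(X_3,X_0,X_1)\in\T(K)$. We then call $X_0X_2$ a \emph{balanced diagonal}, and its ends \emph{partners}. A parallelogram in $K$ is \emph{locally maximal} if no sufficiently close parallelogram in $K$ has a larger area.

\subsection{Our results}

\begin{theorem}[Main result: six properties of the completed structure]\label{thm:main}
The following hold for every planar convex body $K$.
\begin{description}
\item[Injectivity.] Let $A$ be a non-exceptional point outside the interior of $K$. Any two triples of $\T(K)$ that $f$ maps to $A$ have the same middle point. They are equal, unless their first points lie on one edge and their third points lie on a parallel edge.
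\item[Completeness.] Every point of $\partial K$ has a partner.
\item[Crossing.] Any two balanced diagonals intersect.
\item[Continuity.] The pairs of partners form a closed curve in $\partial K\times\partial K$, along which both points move counterclockwise (non-strictly) exactly once around $\partial K$. In particular, the partners of a vertex, of an edge, or of any arc form a connected set.
\item[Interleavity.] The inner boundary $\sigma K$ meets $\partial K$ in the cyclic order of $\partial K$.
\item[Extremality.] Every locally maximal parallelogram is inscribed and balanced along both diagonals. The corners of any two of them alternate (non-strictly) around $\partial K$.
\end{description}
\end{theorem}

\begin{remark}
Restricting Theorem~\ref{thm:main} to $\T^P$ gives the Block-disjointness, Reversibility-of-$f$, Monotonicity-of-$f$ and Sector-monotonicity of \cite{Nest}; see subsection~\ref{subsect:recover}. Interleavity and Continuity are the counterparts, for the completed structure, of the other two properties. Sector-continuity in \cite{Nest} concerns vertices only, and Completeness has no counterpart there.

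The exceptions in Injectivity are necessary. A rectangle shows this for parallel edges. In a triangle, the midpoint of a side is the image of two triples, whose middle points are the midpoints of the other two sides.
\end{remark}

Polygons are given as arrays of vertices. We use the real RAM, with the usual convention that a semialgebraic problem of constant size takes constant time.

\begin{theorem}[Secondary result: optimal locations]\label{thm:loc}
Let $P$ be a convex $n$-gon.
\begin{enumerate}
\item After $O(n)$ preprocessing, given $V\in\partial P$ and its unit, we can find the first and the last partner of $V$ in $O(\log n)$ worst-case time.
\item If $P$ has no parallel edges, we can answer within the same bounds the \textbf{Vertex-in-Block} and \textbf{Vertex-in-Sector} queries of \cite{Nest}: find the block and the sector, if any, that contain a given vertex.
\item A decision tree of bounded degree that answers Vertex-in-Block for all vertices of every such $n$-gon has depth $\Omega(n\log n)$.
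\end{enumerate}
\end{theorem}

Part 2 gives the bound that \cite{Nest} proposes as future work. Part 1 is the counterpart, for the completed structure, of its remaining query, which asks where $\sector(V)$ meets $\partial P$.

\begin{theorem}[Application: linear time]\label{thm:linear}
Given any convex $n$-gon, we can list in deterministic $O(n)$ time $O(n)$ quadruples of units, such that every locally maximal parallelogram has its corners in one of them. Hence a maximum area parallelogram can be found in $O(n)$ time. If there are no parallel edges, so can all the locally maximal parallelograms that have no two corners on one open edge (the LMAPs of \cite{Quad}).
\end{theorem}

Linear time is optimal, because moving any two opposite vertices of a regular $4k$-gon slightly outward increases the maximum area.

\paragraph{Related work.}
For polygons without parallel edges, the monotonicity of the $Z$-points and the alternation of the LMAPs are due to Jin \cite{Quad}; we prove both in the generality we need. Midlines are studied by Schneider \cite{Schneider}. Here they take over the role of the bounding-quadrants of \cite{Nest}. Our query algorithm adapts the sampling scheme of Clarkson \cite{Clarkson}, whose reach beyond optimization problems is explained in \cite{GMRS}. Dividing a problem along interleaving solutions goes back to Boyce, Dobkin, Drysdale and Guibas \cite{BDDG}.

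\paragraph{Organization of this paper.}
Section~\ref{sect:pre} states the lemmas, and section~\ref{sect:over} outlines how they are used. They are proved in section~\ref{sect:lemmas}. Sections~\ref{sect:main}, \ref{sect:loc} and \ref{sect:linear} prove the three theorems.

\section{Preliminaries: conventions and key lemmas}\label{sect:pre}

\subsection{Unrolling the boundary}

We lift $\partial K$ to its universal cover, and directions to real numbers. Inequalities between boundary points compare lifts, whereas sums and differences are taken in the plane.
\begin{description}
\item[Flags.] A \emph{flag} is a pair $(x,\theta)$ with $x\in F_\theta$, lifted compatibly. The flags are totally ordered, and both entries are nondecreasing in this order. The directions of the flags at $x$ form an interval $[\theta^-(x),\theta^+(x)]$. We lift $m(\theta)$ so that its flags lie in $(\theta,\theta+\pi)$.
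\item[Chords.] If $x<y$ are less than one turn apart, $\dir(x,y)$ is the lifted direction of $y-x$. By convexity, it lies in $[\theta^+(x),\theta^-(y)]$ and is nondecreasing in $x$ and in $y$. Moreover,
\begin{equation}\label{eq:edge}
\text{if $x<x'$, $y<y'$ and $\dir(x,y)=\dir(x',y')$, then the four points lie on one edge.}
\end{equation}
\item[Parallelograms.] An inscribed parallelogram is lifted to an increasing sequence $X=(X_k)_{k\in\mathbb Z}$, where $X_{k+4}$ is $X_k$ one turn later. We write $X\le Y$ if $X_k\le Y_k$ for all $k$. We call $X,Y$ \emph{comparable} if $X\le Y$ or $Y\le X$. The vectors $D_k=Y_k-X_k$ satisfy $D_0+D_2=D_1+D_3$.
\item[Narrow and wide corners.] ``Balanced'' alone means balanced along $X_0X_2$. A balanced $X$ comes with flags $(X_k,\theta_k)$ for odd $k$, given by $\alpha$ and $\beta$; for a parallelogram $Y$ we call them $\varphi_k$. An even corner $X_k$ is \emph{narrow} if $\theta_{k+1}-\theta_{k-1}\le\pi$, and \emph{wide} if $\theta_{k+1}-\theta_{k-1}\ge\pi$. A wide corner equals $Z(\theta_{k-3},\theta_{k-1})$, and a narrow corner is the image of a triple under $f$. If $\theta_1-\theta_{-1}=\pi$, the diagonal lies on a midline, and both descriptions apply to both of its ends.
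\end{description}

\subsection{The $Z$-points and the midlines}

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item $Z(\alpha,\beta)$ has a flag with direction in $(\alpha+\pi,\beta+\pi)$, by which we lift it. At this point, $d_\alpha\ge w_\alpha/2$ and $d_\beta\ge w_\beta/2$.
\item $Z(\alpha,\beta)$ is continuous in $(K,\alpha,\beta)$ and nondecreasing in $\alpha$ and in $\beta$. In particular, $m$ is continuous and nondecreasing.
\item A balanced parallelogram stays balanced, with the same flags, if $K$ is replaced by a smaller convex body containing its corners, or by a convex body that agrees with $K$ near its corners.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:triple}
If $(X_1,X_2,X_3)\in\T(K)$ and its image $X_0$ lies on $\partial K$, then $X_0X_1X_2X_3$ is a balanced parallelogram. Also, if $K_j\to K$, then any limit of balanced parallelograms of the $K_j$ is a balanced parallelogram of $K$.
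\end{lemma}

\begin{lemma}\label{lem:midline}
Exactly one midline passes through a non-exceptional point $A$ outside the interior of $K$. Hence $\{\theta\mid d_\theta(A)\le w_\theta/2\}$ is a closed half-circle.
\end{lemma}

\begin{lemma}\label{lem:sandwich}
Let $X$ be balanced and $k$ even. Then
\[
\begin{aligned}
m(\theta_{k+1}-\pi)&\le X_k\le m(\theta_{k-1})&&\text{if $X_k$ is narrow},\\
m(\theta_{k-1})&\le X_k\le m(\theta_{k+1}-\pi)&&\text{if $X_k$ is wide}.
\end{aligned}
\]
Moreover, $\theta^-(X_{j+1})-\theta^+(X_j)<\pi$ for every $j$.
\end{lemma}

\subsection{Comparing two parallelograms}

\begin{lemma}\label{lem:local}
Let $X,Y$ be inscribed, with $X_k\le Y_k$ for $k=-1,1,2$ and $\theta^-(Y_1)-\theta^+(X_{-1})<\pi$. Then $X_0\le Y_0$.
\end{lemma}

\begin{lemma}[Comparison]\label{lem:comp}
Let $X,Y$ be balanced and lifted arbitrarily.
\begin{enumerate}
\item If $(X_k,\theta_k)\le(Y_k,\varphi_k)$ for odd $k$, then $X\le Y$.
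\item If $X,Y$ are not comparable, then $X_k<Y_k$ for all even $k$, or $X_k>Y_k$ for all even $k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:unique}
If two different balanced parallelograms have the same corners $X_0,X_2$, then $X_0$ is exceptional or lies on the midline between two parallel edges.
\end{lemma}

\section{Technique overview}\label{sect:over}

\paragraph{The structure.}
When we pass from one balanced parallelogram to another, the two odd corners move either the same way or opposite ways. In the first case, the monotonicity of $Z$ and of $m$ drags the even corners along. In the second case, the identity $D_0+D_2=D_1+D_3$ prevents the even corners from moving opposite ways too. This is the Comparison Lemma, and it gives Crossing. Completeness comes from the intermediate value theorem. For this it is essential that either end of the diagonal may be the wide one.

\paragraph{The queries.}
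We solve a query on a small sub-polygon. If the answer is wrong, the true answer has a corner beyond one of the at most six edges that the wrong answer touches. Otherwise some intermediate polygon would have two answers. So we know where to refine the sub-polygon.

\paragraph{The linear time algorithm.}
From one balanced parallelogram we construct four boundary points that separate the locally maximal parallelograms into earlier and later ones. We then recurse on the four shorter arcs on each side. Each recursive call works only in the convex hull of its own arcs. Its cost is therefore sublinear in its own size, and the total cost is linear.

\section{Proofs of the lemmas stated in section~\ref{sect:pre}}\label{sect:lemmas}

\subsection{The $Z$-points and the midlines (Lemmas~\ref{lem:Z}--\ref{lem:sandwich})}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Let $\beta-\alpha<\pi$. The function $\log d_\alpha+\log d_\beta$ is strictly concave. So a point $z\in K$ with $d_\alpha(z)d_\beta(z)>0$ equals $Z(\alpha,\beta)$ if and only if
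\begin{equation}\label{eq:tangent}
\frac{d_\alpha(x)}{d_\alpha(z)}+\frac{d_\beta(x)}{d_\beta(z)}\le 2\qquad\text{for all }x\in K .
\end{equation}
This describes a supporting line at $z$ with direction in $(\alpha+\pi,\beta+\pi)$, and part 1 follows. For $\beta=\alpha+\pi$, part 1 holds by definition. In both cases, being balanced is a condition on the supporting lines at the corners, which gives part 3.

A limit of $Z$-points maximizes $d_\alpha d_\beta$ and has a flag in $[\alpha+\pi,\beta+\pi]$. Only $Z(\alpha,\beta)$ has these properties, so $Z$ is continuous.

For monotonicity, let $\alpha\le\alpha'$ and $\beta\le\beta'$. By continuity we may assume $\beta-\alpha<\pi$ and $\beta'-\alpha'<\pi$. Suppose that $y=Z(\alpha',\beta')<x=Z(\alpha,\beta)$. By part 1, for $\theta\in[\alpha,\beta']$ any point $p\in F_\theta$ lies strictly between the previous lift of $x$ and $y$. For almost all $\theta$ we have $\frac{d}{d\theta}\log d_\theta(x)=-\cot(\dir(p,x)-\theta)$, and likewise for $y$. Since $\dir(p,y)\le\dir(p,x)$, the ratio $\rho(\theta)=d_\theta(y)/d_\theta(x)$ is nonincreasing on $[\alpha,\beta']$. But the maximality of $x$ and of $y$ gives $\rho(\alpha)\rho(\beta)<1<\rho(\alpha')\rho(\beta')$, a contradiction.
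\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
If $\beta=\alpha+\pi$, then $X_0\neq X_2$ lie on the midline and $X_1$ does not, so the parallelogram is nondegenerate. Otherwise use $d_\beta/d_\beta(X_2)$ and $d_\alpha/d_\alpha(X_2)$ as coordinates. Then $X_2=(1,1)$, $X_1=(0,p)$, $X_3=(q,0)$ and $X_0=(q-1,p-1)$. By \eqref{eq:tangent} and $X_0\in K$, we have $p,q\in[1,2]$. The area $1-(p-1)(q-1)$ vanishes only if $X_1+X_3=2X_2$, which is excluded. The orientation is counterclockwise by Lemma~\ref{lem:Z}(1).

For the limit $X$, pass to a subsequence in which the same corner, say corner $0$, is narrow and the flags converge to $\alpha\le\beta\le\alpha+\pi$. Then $d_\beta(X_3)=d_\beta(X_0)+d_\beta(X_2)\ge w_\beta/2$ and $d_\alpha(X_3)=0$, so $\alpha\ne\beta$. By continuity $X_2=Z(\alpha,\beta)$, and this point differs from $X_1$ and $X_3$. The four corners are still in weak cyclic order, so $X_0\ne X_2$. Thus the triple lies in $\T(K)$, and the first statement applies.
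\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:midline}]
The continuous function $d_\theta(A)-w_\theta/2$ changes sign when $\theta$ increases by $\pi$. So it suffices to rule out two different midlines through $A$. Their two supporting strips would intersect in a parallelogram $\Pi\supseteq K$ with center $A$, all four sides of which meet $K$. Some closed half-plane bounded by a line through $A$ contains $K$. As it meets all four sides, this line is a diagonal of $\Pi$, and $K$ contains both ends of the diagonal. So the diagonal is an edge of $K$, and $A$ is exceptional.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sandwich}]
Say $X_0$ is narrow, and put $\alpha=\theta_{-1}$, $\beta=\theta_1$. By monotonicity,
\[m(\beta)=Z(\beta-\pi,\beta)\le X_2\le Z(\alpha,\alpha+\pi)=m(\alpha+\pi),\]
which is the claim for the wide corner. Next, $d_\beta(X_0)=d_\beta(X_{-1})-d_\beta(X_2)\le w_\beta/2$. The point $X_0$ has its flags in $[\beta-\pi,\beta]$, and $d_\beta$ is nonincreasing on that part of the boundary. Hence $X_0\ge m(\beta-\pi)$. Symmetrically, $X_0\le m(\alpha)$.

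The flag of Lemma~\ref{lem:Z}(1) at $X_2$ is less than $\pi$ away from both $\beta$ and $\alpha+2\pi$. This proves the last claim for the two arcs at $X_2$. The two arcs at $X_0$ turn by at most $\beta-\alpha$. If $\beta-\alpha=\pi$, they turn by less, since $X_0=m(\alpha)$ has its flags in $(\alpha,\beta)$.
\end{proof}

\subsection{Comparing two parallelograms (Lemmas~\ref{lem:local}--\ref{lem:unique})}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $C$ be the cone of the directions in $[\theta^+(X_{-1}),\theta^-(Y_1)]$. It contains no line. Every forward chord of the arc from $X_{-1}$ to $Y_1$ lies in $C$; in particular $D_{-1},D_1\in C$. If $X_2<Y_2$, then
\[\dir(X_{-1},X_0)+\pi=\dir(X_1,X_2)\le\dir(X_2,Y_2)\le\dir(Y_2,Y_3)=\dir(Y_0,Y_1)+\pi .\]
So $-D_2\in C$, and $D_0=D_{-1}+D_1-D_2\in C$. If $Y_0<X_0$, then $-D_0$ would be a nonzero vector of $C$ too, which is impossible.
\end{proof}

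\begin{proof}[Proof of Lemma~\ref{lem:comp}]
1. By symmetry it suffices to show $X_0\le Y_0$. If both corners are wide, use the monotonicity of $Z$. If exactly one is wide, Lemma~\ref{lem:sandwich} gives
\[X_0\le m(\theta_1-\pi)\le m(\varphi_1-\pi)\le Y_0\qquad\text{or}\qquad X_0\le m(\theta_{-1})\le m(\varphi_{-1})\le Y_0 .\]
Now let both be narrow. If $\varphi_1-\theta_{-1}\ge\pi$, then $X_0\le m(\theta_{-1})\le m(\varphi_1-\pi)\le Y_0$. Otherwise Lemma~\ref{lem:local} applies, because the wide corners satisfy $X_2\le Y_2$.

2. Suppose that the conclusion fails. Then one even corner moves weakly forward and the other weakly backward. By part 1, the same holds for the odd corners. From now on we use only the last claim of Lemma~\ref{lem:sandwich}, so we may shift the labels and assume
\[X_{-1}\le Y_{-1},\qquad X_0\le Y_0,\qquad Y_1\le X_1,\qquad Y_2\le X_2 .\]
When $X_k\neq Y_k$, let $\delta_k$ be the direction of the chord from the earlier of these points to the later. Both ends of these chords increase strictly with $k$, so $\delta_k$ is nondecreasing in $k$. Omitting zero terms, the identity $D_0+D_2=D_1+D_3$ becomes
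\[|D_0|\,t(\delta_0)+|D_1|\,t(\delta_1)=|D_2|\,t(\delta_2)+|D_3|\,t(\delta_3).\]
The chords on the left belong to the arc from $X_0$ to $X_1$, and those on the right to the arc from $Y_2$ to $Y_3$. Each arc turns by less than $\pi$. As $X\ne Y$, both sides are therefore nonzero.

The direction $\omega$ of the left side lies between its $\delta_k$, strictly so if they are distinct. The same holds for the direction $\omega'$ of the right side. Since $\omega\le\omega'\le\omega+2\pi$, we have $\omega'=\omega$ or $\omega'=\omega+2\pi$. Accordingly, those among $\delta_0,\dots,\delta_3$, or among $\delta_{-2},\dots,\delta_1$, that are defined are all equal. By \eqref{eq:edge}, all the corners that move lie on one edge. An edge holds at most two corners of $X$, and they are adjacent. Each side of the equation contributes one, so they are the corners $1,2$ or the corners $3,0$. Either pair moves the same way, so $X$ and $Y$ are comparable, a contradiction.
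\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
By Lemma~\ref{lem:comp}(2) we may assume $X\le Y$. We have $D_1=-D_{-1}\ne0$. Thus $\dir(X_{-1},Y_{-1})=\delta$ and $\dir(X_1,Y_1)=\delta+\pi$ for some $\delta$. By Lemma~\ref{lem:sandwich},
\[X_0\le\max\{m(\theta_{-1}),m(\theta_1-\pi)\}\le m(\delta)\le\min\{m(\varphi_{-1}),m(\varphi_1-\pi)\}\le Y_0=X_0 .\]
Likewise $X_2=m(\delta+\pi)$. If $X_0$ is not exceptional, Lemma~\ref{lem:midline} gives $\theta_{-1}=\delta$ or $\theta_1=\delta+\pi$. So one of the two chords lies in $F_\delta$ or $F_{\delta+\pi}$. The other is its reflection in a point of the midline, and hence lies in the opposite face.
\end{proof}

\section{Proof of the six properties}\label{sect:main}

\subsection{Proof of Injectivity}

Let $[\nu,\nu+\pi]$ be the half-circle of Lemma~\ref{lem:midline}. We first show that any triple mapped to $A$ can be lifted so that
\begin{equation}\label{eq:half}
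\nu\le\alpha<\beta\le\nu+\pi .
\end{equation}
We have $d_\beta(A)=d_\beta(X_3)-d_\beta(X_2)\le w_\beta/2$, and likewise for $\alpha$. This gives \eqref{eq:half} when $\beta-\alpha<\pi$. If $\beta=\alpha+\pi$, then $(X_1+X_3)/2\ne X_2$ lies on the midline in $K$, so $A-X_2$ is a positive multiple of $t(\alpha)$. Choose $\omega\in(\nu,\nu+\pi)$ with $d_\omega(A)\le0$. From $d_\omega(A)\le d_\omega(X_2)$ we get $\sin(\alpha-\omega)\le 0$. So $\alpha$ is $\nu$ rather than $\nu+\pi$, as required.

Now let the triples $X$ and $Y$, with directions $\alpha,\beta$ and $\alpha',\beta'$, both be mapped to $A$. Then $D_2=D_1+D_3$. Up to exchanging $X$ and $Y$, there are two cases.
\begin{description}
\item[Case 1:] $(X_3,\alpha)\le(Y_3,\alpha')$ and $(X_1,\beta)\le(Y_1,\beta')$. Then $X_2\le Y_2$. When nonzero, $D_1$ and $D_3$ have directions in $[\nu,\nu+\pi]$, and $-D_2$ has its direction in $(\nu,\nu+\pi)$ by Lemma~\ref{lem:Z}(1). These three vectors sum to zero. So $D_2=0$, and $D_1,D_3$ either vanish or are chords of the parallel edges $F_{\nu+\pi}$ and $F_\nu$.
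\item[Case 2:] $(X_3,\alpha)\le(Y_3,\alpha')$ and $(Y_1,\beta')\le(X_1,\beta)$. When nonzero, $D_1$ and $D_3$ have directions in $J=[\beta'-\pi,\alpha']$, an interval shorter than $\pi$. By Lemma~\ref{lem:Z}(1), the direction of $D_2$ lies in $(\alpha-\pi,\beta'-\pi)$ if $X_2<Y_2$, and in $(\alpha',\beta)$ if $Y_2<X_2$. Both intervals avoid $J$ modulo $2\pi$. So $D_2=0$, and then $D_1=D_3=0$.\qed
\end{description}

\subsection{Proofs of Completeness, Crossing, Continuity and Interleavity}

\begin{proof}[Proof of Completeness]
By Lemma~\ref{lem:triple} and approximation, we may assume that $K$ is smooth and strictly convex. Fix $X_0\in F_\tau$, and let $A$ be the point of $F_{\tau+\pi}$. For each $X_1$ strictly between $X_0$ and $A$, there is exactly one chord that is a translate of $X_0X_1$ and lies to its left. This gives an inscribed parallelogram that depends continuously on $X_1$. Let $\theta_k$ be its tangent directions.

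Call it \emph{early} if its wide even corner $X_k$ lies after $Z(\theta_{k-3},\theta_{k-1})$, and \emph{late} if it lies before. When both even corners are wide, the two tests agree, because $d_{\theta_1}(X_0)+d_{\theta_1}(X_2)=w_{\theta_1}$. So the early and the late positions of $X_1$ form disjoint open sets.

As $X_1\to X_0$, we have $X_2,X_3\to A$ and $\theta_1\to\tau$, $\theta_3\to\tau+\pi$. Since $A>m(\tau)$ and $X_4>m(\tau+\pi)$, the parallelogram is early. As $X_1\to A$, we have $X_2\to A$, $X_3\to X_4$ and $\theta_1\to\tau+\pi$, $\theta_3\to\tau+2\pi$. Since $A<m(\tau+\pi)$ and $X_4<m(\tau+2\pi)$, it is late. So some position is neither early nor late, and it is balanced.
\end{proof}

\begin{proof}[Proof of Crossing]
Two disjoint balanced diagonals could be labeled and lifted so that $X_0<Y_0<Y_2<X_2$. This contradicts Lemma~\ref{lem:comp}(2).
\end{proof}

\begin{proof}[Proof of Continuity]
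Identify the lifted boundary with $\mathbb R$, and let $R\subset\mathbb R^2$ be the set of all lifted pairs $(X_0,X_2)$. It is closed by Lemma~\ref{lem:triple}, and totally ordered by Lemma~\ref{lem:comp}(2). By Completeness and the symmetry of partnership, it projects onto both axes. The sum of the two coordinates is injective on $R$ and has a closed image. A gap in this image would leave a gap in one of the two projections. So the sum parametrizes $R$ as a continuous monotone curve, which is invariant under one turn of both coordinates.
\end{proof}

\begin{proof}[Proof of Interleavity]
The image of a triple with $\beta=\alpha+\pi$ lies on the midline and differs from $X_2=m(\alpha+\pi)$. If it lies on $\partial K$, it is therefore $m(\alpha)$. The map $m$ is monotone and makes one turn when $\alpha$ does.
\end{proof}

\subsection{Proof of Extremality}

All notions are affinely invariant. So assume that the locally maximal parallelogram has $X_0=(1,0)=-X_2$ and $X_1=(0,1)=-X_3$. The gradient of the area with respect to the four corners is $(X_0,X_1,X_2,X_3)$. The subspace $X_0+X_2=X_1+X_3$ meets the interior of $K^4$. Hence the first-order condition gives a vector $\lambda=(a,b)$ such that each $U_k=X_k+(-1)^k\lambda$ is zero or an outer normal of $K$ at $X_k$. In other words,
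\[g_k(x)=U_k\cdot(X_k-x)\ge0\qquad\text{for all }x\in K .\]
Evaluating at the corners gives $|a|+|b|\le1$. If $U_k=0$, then $X_k$ lies on the supporting line $g_{k+1}=0$. So the parallelogram is inscribed.

By symmetry it suffices to treat the diagonal $X_0X_2$, and we may assume $a\le0$.
\begin{description}
\item[Case 1:] $a<0$. Then $g_1(X_2)=1-a-b>0$ and $g_3(X_2)=1-a+b>0$. Also $\det(U_3,U_1)=-2a>0$, so the lines $g_3=0$ and $g_1=0$ have directions with $0<\beta-\alpha<\pi$. The gradient of $g_1g_3$ at $X_2$ is
\[-(1-a+b)U_1-(1-a-b)U_3=-2a\,U_2,\]
a positive multiple of an outer normal. Thus \eqref{eq:tangent} holds, and $X_2=Z(\alpha,\beta)$.
\item[Case 2:] $a=0$. The horizontal lines through $X_1$ and $X_3$ support $K$. For $|b|<1$ this is immediate. For $|b|=1$, one of $U_1,U_3$ vanishes, but $g_0+g_2\ge0$ then gives the missing line. So $X_0X_2$ lies on the horizontal midline.
\end{description}

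Finally, suppose that $X$ and $Y$ are balanced along both diagonals and that some lifts of them are not comparable. By Lemma~\ref{lem:comp}(2), applied to the odd diagonal, the odd corners move strictly the same way. By Lemma~\ref{lem:comp}(1), the lifts are then comparable after all. So all lifts are comparable, which means that the corners alternate.\qed

\subsection{Recovering the polygonal statements}\label{subsect:recover}

Let $P$ have no parallel edges, and take a triple of $\T^P$. Move $(\alpha,\beta)$ linearly from $(\theta^-(u),\theta^-(u'))$ to $(\theta^+(u),\theta^+(u'))$. By Lemma~\ref{lem:Z}(2), we get $X_2=Z(\alpha,\beta)$ at some moment, with $0<\beta-\alpha<\pi$. If $X_1+X_3=2X_2$, then an edge runs from $X_1$ to $X_3$, and $X_3$ is not chasing $X_1$. So $\T^P\subseteq\T(P)$.

Suppose that the image $A$ of the triple is the exceptional midpoint of an edge from $E$ to $E'$. Since $\theta^+(E')-\theta^-(E)>\pi$, one of $X_1,X_3$ lies on this closed edge; say $X_1$ does. Then
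\[w_\alpha/2\le d_\alpha(X_2)=d_\alpha(X_1)-d_\alpha(A)\le(d_\alpha(E')-d_\alpha(E))/2\le w_\alpha/2 .\]
Hence $X_1=E'$ and $E\in F_\alpha$. By Lemma~\ref{lem:triple}, $X_3\ne E$, so $\theta^+(X_3)=\alpha=\theta^-(E)$. This again contradicts chasing.

Thus Injectivity shows, with no exception, that different triples of $\T^P$ can have the same image only in the interior of $P$. This is Block-disjointness and Reversibility-of-$f$. By Continuity, the middle point depends circularly monotonically on the image in $\partial P$. This is Monotonicity-of-$f$, and Sector-monotonicity follows.

\section{Computation: the location queries of Theorem~\ref{thm:loc}}\label{sect:loc}

\subsection{Solving a query on a sub-polygon}

In a polygon, all but finitely many boundary points are the corner $X_0$ of exactly one balanced parallelogram. Indeed, by Continuity only countably many points have several partners, and Lemma~\ref{lem:unique} excludes finitely many more. The set of excluded points is semialgebraic and countable, and hence finite.

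Fix $V\in\partial P$, and let $e$ be the edge along which $\partial P$ leaves $V$. Let $V^\varepsilon$ be the point of $e$ at distance $\varepsilon$ after $V$. A \emph{sub-polygon} is the convex hull of at least three vertices of $P$, including both ends of $e$. For all small $\varepsilon>0$, each sub-polygon $Q$ has exactly one balanced parallelogram $X(Q)$ with $X_0=V^\varepsilon$. By semialgebraicity, the units of its corners do not depend on $\varepsilon$. By Lemma~\ref{lem:Z}(3), a given triple of units can be tested in constant time.

Let $X^+$ be the limit of $X(P)$ as $\varepsilon\to0$. It is balanced by Lemma~\ref{lem:triple}, and it can be computed in constant time from the units of $X(P)$. Define $X^-$ symmetrically, from the points before $V$. By Continuity, $X_2^-$ and $X_2^+$ are the first and the last partner of $V$.

A point or a unit of $P$ lies \emph{beyond} an edge of $Q$ if the line of this edge separates it strictly from the interior of $Q$.

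\begin{lemma}[Sampling]\label{lem:sample}
Let $G$ be the set of the at most six closed edges of $Q$ that contain the corner $1$, $2$ or $3$ of $X(Q)$. Either $X(P)=X(Q)$, or some corner of $X(P)$ lies beyond an edge in $G$.
\end{lemma}
\begin{proof}
Cut off from $P$ everything beyond the edges in $G$. The result is a sub-polygon $H$ that agrees with $Q$ near the corners of $X(Q)$. So $X(H)=X(Q)$ by Lemma~\ref{lem:Z}(3). If no corner of $X(P)$ was cut off, the same lemma gives $X(H)=X(P)$.
\end{proof}

\begin{lemma}\label{lem:rounds}
For every fixed integer $c\geq1$, computing $X(P)$ reduces to computing $X(Q)$ for $3c+1$ sub-polygons with $O(n^{1/c})$ vertices each. In particular, $X^+$ can be computed in $O(\sqrt n)$ time without preprocessing.
\end{lemma}
\begin{proof}
Put $r=\lceil n^{1/c}\rceil$ and start with a triangle $Q$. In each round, compute $X(Q)$ and subdivide each edge in $G$. If the edge spans $g$ edges of $P$, add fewer than $r$ evenly spaced vertices, so that each new edge spans at most $\lceil g/r\rceil$. Each of the three unknown corners of $X(P)$ can lie beyond an edge in $G$ in at most $c$ rounds. By Lemma~\ref{lem:sample}, one of the first $3c+1$ rounds has $X(Q)=X(P)$. This equality persists as $Q$ grows, by Lemma~\ref{lem:Z}(3).

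The vertex indices of $Q$ form $O(1)$ arithmetic progressions. So $Q$ need not be built, and any of its vertices is accessed in constant time. For the last claim, take $c=6$ and try all $O(r^3)$ triples of units in each round.
\end{proof}

\subsection{Answering the queries in $O(\log n)$ time}

\begin{lemma}\label{lem:tree}
For each $N$, we can build in $N^{O(1)}$ time a search tree that finds $X(R)$ in $O(\log N)$ time for every convex $N$-gon $R$ whose first edge is $e$.
\end{lemma}
\begin{proof}
Each node holds a set $\Omega$ of triples of units, given by their indices. The root holds all triples. At a node, choose $O(1)$ vertices spanning a sub-polygon $Q$ such that, for each edge of $Q$, at most $|\Omega|/12$ triples have a unit beyond it. To do so, weight each unit by its number of occurrences in $\Omega$. Cut the boundary greedily at $O(1)$ units, and keep the ends of these units and of $e$. This choice depends only on $\Omega$.

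The node has a child for each set $G$ of at most six edges of $Q$. The child holds the triples of $\Omega$ that have a unit beyond an edge in $G$; there are at most $|\Omega|/2$ of them. So the tree has bounded degree and depth $O(\log N)$, and it is built in $N^{O(1)}$ time.

At query time, compute $X(Q)$ and test whether it is balanced in $R$, both in constant time. If it is, stop. Otherwise go to the child given by its set $G$. By Lemma~\ref{lem:sample}, the triple of $X(R)$ always stays in $\Omega$, so the search ends with the right answer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}, parts 1 and 2]
Build the trees for all sizes $N=O(n^{1/c})$ occurring in Lemma~\ref{lem:rounds}. For a large enough constant $c$, this takes $O(n)$ time. Then $X^+$ and, symmetrically, $X^-$ are found in $O(\log n)$ time. This proves part 1.

For part 2, let $V$ be a vertex. It is not exceptional, so $V=m(\nu)$ for a unique $\nu$. Suppose that $V$ is the image of a triple of $\T^P$. This gives a balanced $X$ with narrow corner $X_0=V$. By Lemmas~\ref{lem:comp}(2) and \ref{lem:unique}, we have $X^-\le X\le X^+$.

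If $X\ne X^+$, then $V$ is wide in $X^+$ by Injectivity. By Lemma~\ref{lem:sandwich}, the flag at corner $-1$ has direction at most $\nu$ in $X^+$ and at least $\nu$ in $X$. Since $X_{-1}\le X^+_{-1}$, we get $X_{-1}\in F_\nu$. Symmetrically, $X\ne X^-$ implies $X_1\in F_{\nu+\pi}$. If both hold, then $X_2=m(\nu+\pi)$. This determines $X$, because one of the two faces is a point.

So there are only three candidates. We find $\nu$, and hence the third one, by binary search among the antipodal pairs, which we list during the preprocessing. Membership of a candidate in $\T^P$ is tested by computing two $Z$-points by binary search \cite{Quad}. The triple, if it exists, names both the block and the sector.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:loc}, part 3]
For $s$ close to $1$, put
\[A(s)=(\tfrac32s^2-2,\;s+1),\qquad B(s)=(s^2-4,\;s),\qquad M(s)=(-\tfrac12s^2-2,\;0),\qquad C=(0,1).\]
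Then $A=B+C-M$. The point $M(s)$ bisects the segment of the $x$-axis between the $y$-axis and the tangent of the parabola $B$ at $B(s)$. At $s=1$, the points $A,B,M,C$ lie respectively on the boundaries of the half-planes
\[x\ge3y-\tfrac{13}2,\qquad x\ge 2y-5,\qquad y\ge0,\qquad x\le0 .\]
The first two half-planes support the parabolas $A$ and $B$. Each point lies strictly inside the other three half-planes.

Fix distinct $s_1,\dots,s_k$ close to $1$, and let $b_i$ be the tangent at $B(s_i)$. Let $c_1,\dots,c_k$ be the tangents at distinct points $C_1,\dots,C_k$ of a tiny circular arc that touches the $y$-axis at $C$ from the left. Take any map $j$ from $\{1,\dots,k\}$ to itself. Let $M_i$ bisect the segment of the $x$-axis between $b_i$ and $c_{j(i)}$, and put $V_i=B(s_i)+C_{j(i)}-M_i$.

If the arc is small enough, each $V_i$ is as close to $A(s_i)$ as we wish. Draw two lines through $V_i$, both close to the tangent at $A(s_i)$. These $2k$ lines, the $b_i$, the $c_i$ and the $x$-axis bound a polygon with $n=4k+1$ pairwise nonparallel edges, whose numbering does not depend on $j$. Each $V_i$ is a vertex, and the points $B(s_i),C_i,M_i$ are interior to their edges. By \eqref{eq:tangent}, $M_i$ is the $Z$-point of $c_{j(i)}$ and $b_i$. Thus $V_i\in\block(c_{j(i)},b_i)$.

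The $k^k$ maps $j$ therefore give $k^k$ different lists of answers, and the decision tree has at least $k^k$ leaves.
\end{proof}

\section{Computation: the locally maximal parallelograms in linear time}\label{sect:linear}

\subsection{Four separating points}

Put $\widetilde Z(\alpha,\beta)=Z(\alpha,\min\{\beta,\alpha+\pi\})$ for $\alpha<\beta$. This is nondecreasing in both arguments. Given a balanced $X$, write $\theta_k^\pm=\theta^\pm(X_k)$ and define, with $\med$ denoting the median,
\[
\begin{aligned}
p_0&=X_0,&\qquad p_1&=\med\{X_1,\;m(\theta_2^--\pi),\;m(\theta_0^+)\},\\
p_2&=X_2,&\qquad p_3&=\med\{X_3,\;\widetilde Z(\theta_0^-,\theta_2^-),\;\widetilde Z(\theta_0^+,\theta_2^+)\}.
\end{aligned}
\]
If $Y$ is balanced along both diagonals, it has flags $\varphi_k$ at all four corners, and each corner is narrow or wide.

\begin{lemma}[Separation]\label{lem:sep}
Let $Y$ be balanced along both diagonals, with $Y_1$ narrow. Then $Y_k\ge p_k$ for $k=0,1,2,3$, or $Y_k\le p_k$ for $k=0,1,2,3$.
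\end{lemma}
\begin{proof}
We have $Y_3=\widetilde Z(\varphi_0,\varphi_2)$ and, by Lemma~\ref{lem:sandwich}, $m(\varphi_2-\pi)\le Y_1\le m(\varphi_0)$. By Lemma~\ref{lem:comp}(2), one of the following two cases occurs.

\smallskip\noindent\textbf{Case 1:} $Y\ge X$, or $Y_0>X_0$ and $Y_2>X_2$. We show that each of $Y_1,Y_3$ is at least two of the three points defining its median. Since $\varphi_0\ge\theta_0^-$ and $\varphi_2\ge\theta_2^-$, we have
\[Y_1\ge m(\theta_2^--\pi),\qquad Y_3\ge\widetilde Z(\theta_0^-,\theta_2^-).\]
If $Y\ge X$, we are done. Otherwise $\varphi_0\ge\theta_0^+$ and $\varphi_2\ge\theta_2^+$, so also $Y_3\ge\widetilde Z(\theta_0^+,\theta_2^+)$. It remains to treat $Y_1<X_1$. Then $Y_3\ge X_3$, for otherwise Lemma~\ref{lem:comp}(1) would give $Y\le X$. Lemma~\ref{lem:local}, with its labels increased by one, now forces $\varphi_2-\theta_0^+\ge\pi$. Hence $Y_1\ge m(\varphi_2-\pi)\ge m(\theta_0^+)$.

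\smallskip\noindent\textbf{Case 2:} $Y\le X$, or $Y_0<X_0$ and $Y_2<X_2$. Now $Y_1\le m(\theta_0^+)$ and $Y_3\le\widetilde Z(\theta_0^+,\theta_2^+)$, and we are done if $Y\le X$. Otherwise also $Y_3\le\widetilde Z(\theta_0^-,\theta_2^-)$. If $Y_1>X_1$, then $Y_3\le X_3$, and Lemma~\ref{lem:local} forces $\theta_2^--\varphi_0\ge\pi$. Hence $Y_1\le m(\varphi_0)\le m(\theta_2^--\pi)$.
\end{proof}

\subsection{The algorithm and the proof of Theorem~\ref{thm:linear}}

Identify the lifted boundary of $P$ with $\mathbb R$ so that the vertices are the integers. By Extremality, a locally maximal parallelogram is balanced along both diagonals. Each diagonal has a narrow end, and these two ends are adjacent corners. So we can label and lift it in such a way that $Y_0$ and $Y_1$ are narrow and $Y_0,\dots,Y_3\in[0,2n]$. Call such a $Y$ a \emph{target}.

A \emph{box} is a product $B=\prod_{k=0}^3[a_k,b_k]$ of intervals with integer ends. Its \emph{size} is $s=\sum_k(b_k-a_k)$. Start with $[0,2n]^4$. Output a box if its size is less than $40$. Otherwise split it as follows.
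\begin{enumerate}
\item Let $Q$ be the convex hull of the vertices in the four intervals. It has at most $s+4$ vertices and is accessed through the intervals, without being built. Parametrize its new edges linearly, so that $\partial Q$ and $\partial P$ have the same coordinate at their common points.
\item Let $[a_k,b_k]$ be the longest interval, and put $x=\lfloor(a_k+b_k)/2\rfloor$. If $k$ is odd, increase all labels by one during this step. By Lemma~\ref{lem:rounds}, find in $O(\sqrt s)$ time a balanced parallelogram of $Q$ whose corner $k$ is $x$. Locate its points $p_0,\dots,p_3$ on $\partial Q$ by binary search.
\item Recurse on those of the following two boxes that are nonempty:
\[B^-=\{Y\in B\mid Y_j\le\lceil p_j\rceil\text{ for all }j\},\qquad B^+=\{Y\in B\mid Y_j\ge\lfloor p_j\rfloor\text{ for all }j\}.\]
\end{enumerate}

\paragraph{Correctness.}
A target in $B$ has its corners in $Q$. By Lemma~\ref{lem:Z}(3), it is balanced in $Q$ along both diagonals, with the same narrow corners. Its corner labeled $1$ in step 2 is narrow, whether or not the labels were shifted. So Lemma~\ref{lem:sep}, applied to $Q$, puts it in $B^-$ or $B^+$. Hence every target lies in an output box.

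\paragraph{Running time.}
Since $p_k=x$ halves an interval of length at least $s/4$, each child has size between $s/8-1/2\ge4$ and $7s/8+1/2\le0.9s$. The sizes of two children sum to at most $s+4$. Thus the quantity $s-4$ is nonnegative, and it is at least its sum over the children.

For $u\ge40$, no box with size in $(0.9u,u]$ is a descendant of another such box. So there are $O(n/u)$ of them, and they cost $O(n/\sqrt u)$ in total. Summing over a geometric sequence of values of $u$ gives $O(n)$ time and $O(n)$ output boxes.

\paragraph{Extracting the parallelograms.}
Each output box meets $O(1)$ quadruples of units. We list them all and remove repetitions by radix sort. For each quadruple, maximizing the area over the closures of its units is a problem of constant size. The best of these values is the maximum area in $P$.

Local maximality depends only on the units and the edges incident to them. So the locally maximal parallelograms of one quadruple form a semialgebraic set of constant complexity. If $P$ has no parallel edges, there are only finitely many LMAPs \cite{Quad}. Each quadruple then contains $O(1)$ of them, and they are found in constant time.\qed

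\end{document}
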